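\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Rb}{\overline{R}}

\begin{document}

\title{\bf An elementary proof of rigidity and Ricci flow convergence for parameterized combinatorial curvatures on polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zheng proved that Euclidean and hyperbolic discrete conformal structures are rigid with respect to the combinatorial $\alpha$-curvature, and that the extended combinatorial $\alpha$-Ricci flow converges exponentially fast when the target curvature is attained and has the appropriate sign. We give a short, self-contained proof of both theorems. The Jacobian of the angles of a triangle is shown to be definite by linear algebra at a single point. The intermediate value theorem then shows that the curvature map is monotone, even across degenerate triangles, and rigidity and convergence follow from one inequality. The proof needs no description of the admissible space, no deformation of the weights and no Ricci energy.
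\end{abstract}

\textbf{Keywords}: Discrete conformal structure; Combinatorial curvature; Rigidity; Combinatorial Ricci flow; Monotone map

\section{Introduction}

A discrete conformal structure computes the edge lengths of a triangulated surface from a function on its vertices. The general notion is due to Glickenstein \cite{G11}, Glickenstein-Thomas \cite{GT} and Zhang-Guo-Zeng-Luo-Yau-Gu \cite{ZGZLYG}, and it contains both circle packings and Luo's vertex scalings \cite{Luo04}. This paper gives a simpler proof of the theorems of Xu-Zheng \cite{XZ} on the rigidity and the Ricci flow of these structures.

Throughout, $(M,\mathcal{T})$ is a closed connected triangulated surface with vertices $V$, edges $E$ and faces $F$. We fix weights $\varepsilon:V\to\{0,1\}$ and $\eta:E\to\R$ that satisfy the structure conditions
\begin{align}
\varepsilon_i\varepsilon_j+\eta_{ij}&>0 &&\text{on every edge }\{ij\},\label{S1}\\
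\gamma_i:=\varepsilon_i\eta_{jk}+\eta_{ij}\eta_{ik}&\geq0 &&\text{at every corner $i$ of every face }\{ijk\}.\label{S2}
\end{align}

\begin{definition}[\cite{GT,ZGZLYG}]
Given $f:V\to\R$, put $S_i=e^{f_i}$. The discrete conformal structure $f$ has the edge lengths
\begin{align*}
l_{ij}^2&=\varepsilon_iS_i^2+\varepsilon_jS_j^2+2\eta_{ij}S_iS_j, & C_i&:=1 &&\text{(Euclidean geometry)},\\
\cosh l_{ij}&=C_iC_j+\eta_{ij}S_iS_j, & C_i&:=\sqrt{1+\varepsilon_iS_i^2} &&\text{(hyperbolic geometry)}.
\end{align*}
\end{definition}

These lengths are positive by (\ref{S1}), because $\varepsilon_iS_i^2+\varepsilon_jS_j^2\geq2\varepsilon_i\varepsilon_jS_iS_j$ in the first case and $C_iC_j\geq1+\varepsilon_i\varepsilon_jS_iS_j$ in the second. We use the coordinates
\[
u_i=\begin{cases}\frac12\ln\frac{C_i-1}{C_i+1}\in(-\infty,0)&\text{if the geometry is hyperbolic and }\varepsilon_i=1,\\ f_i\in\R&\text{otherwise}.\end{cases}
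\]
In all cases $df_i/du_i=C_i$, and $u$ ranges over a convex open set $\U\subset\R^V$. The admissible space $\Omega\subset\U$ is the open set where every face satisfies the strict triangle inequalities.

As in \cite{BPS,Luo11}, angles are extended by constants: a face with $l_{jk}\geq l_{ij}+l_{ik}$ has the angle $\pi$ at $i$ and the angle $0$ at $j$ and $k$. Equivalently (see \cite{GJ}), the cosine of the angle $\theta_i^{jk}$ at $i$ is always the value given by the cosine law, truncated to $[-1,1]$. So the angles are continuous on $\U$ and smooth on $\Omega$.

\begin{definition}[\cite{GX21,XZ}]
For $u\in\U$ and $\alpha\in\R$, the combinatorial curvature and the combinatorial $\alpha$-curvature are
\[
K_i=2\pi-\sum_{\{ijk\}\in F}\theta_i^{jk},\qquad R_{\alpha,i}=e^{-\alpha u_i}K_i .
\]
\end{definition}

The map $K$ is bounded and continuous on $\U$. In Euclidean geometry $\sum_iK_i=2\pi\chi(M)$, and $K$ is unchanged when a multiple of $\one=(1,\dots,1)$ is added to $u$. Fix $\alpha\in\R$ and a target $\Rb:V\to\R$. The \emph{scale invariant case} is the case where the geometry is Euclidean and $\alpha\Rb\equiv0$.

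\begin{theorem}\label{rigidity}
In either geometry, assume $\alpha\Rb\leq0$. If $\ub\in\Omega$ and $u\in\U$ both have $\alpha$-curvature $\Rb$, then $u-\ub\in\R\one$ in the scale invariant case, and $u=\ub$ in all other cases.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3]{XZ}, in the stronger form proved there that allows $u$ to be degenerate. For $\alpha=0$ it was conjectured by Glickenstein \cite{G16} and proved by Xu \cite{Xu21}. Inversive distance circle packings had been treated in \cite{Guo,Luo11,Xu18}, and vertex scalings in \cite{BPS,Luo04}.
\end{remark}

\begin{definition}[\cite{XZ}]
The modified combinatorial $\alpha$-Ricci flow is
\begin{equation}\label{modified}
\dot u_i=\Rb_i-R_{\alpha,i}.
\end{equation}
In Euclidean geometry, the normalized combinatorial $\alpha$-Ricci flow is
\begin{equation}\label{normalized}
\dot u_i=R_{\alpha,av}-R_{\alpha,i},\qquad R_{\alpha,av}=\frac{2\pi\chi(M)}{\sum_je^{\alpha u_j}}.
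\end{equation}
We call these flows \emph{extended} when they are considered on $\U$, and \emph{unextended} when they are considered on $\Omega$.
\end{definition}

An unextended flow has a \emph{removable singularity} if a face degenerates, and an \emph{essential singularity} if $f$ is unbounded, that is, if $u$ stays in no compact subset of $\U$. Put $Y(u)=\sum_iu_i$ if $\alpha=0$ and $Y(u)=\alpha^{-1}\sum_ie^{\alpha u_i}$ otherwise.

\begin{theorem}\label{flow}
Let $u(0)\in\U$ be arbitrary.
\begin{description}
\item[(a)] Each of the extended flows (\ref{modified}) and (\ref{normalized}) has a unique maximal solution starting at $u(0)$. It exists as long as it stays in a compact subset of $\U$. If $u(0)\in\Omega$, it therefore continues the unextended solution through removable singularities.
\item[(b)] In Euclidean geometry, assume that $\alpha\chi(M)\leq0$ and that some $\ub\in\Omega$ has constant $\alpha$-curvature. Then the extended solution of (\ref{normalized}) exists for all $t\geq0$ and converges exponentially fast to the point of $\ub+\R\one$ where $Y=Y(u(0))$.
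\item[(c)] In either geometry, assume that $\alpha\Rb\leq0$ and that some $\ub\in\Omega$ has $\alpha$-curvature $\Rb$. Then the extended solution of (\ref{modified}) exists for all $t\geq0$ and converges exponentially fast. The limit is the point of $\ub+\R\one$ where $Y=Y(u(0))$ in the scale invariant case, and is $\ub$ in all other cases.
\item[(d)] In (b) and (c), let $u(0)\in\Omega$. Then the unextended solution has no essential singularity. Unless a face degenerates in finite time, it exists for all $t\geq0$, converges exponentially fast and has no removable singularity at infinity.
\end{description}
\end{theorem}

\begin{remark}
Theorem \ref{flow} contains \cite[Theorem 1.5]{XZ}. The hyperbolic part of that theorem assumes one of three conditions on $(\alpha,\Rb)$, each of which implies $\alpha\Rb\leq0$. For $\alpha=0$ the result is due to Xu \cite{Xu21,Xu23}. The flows go back to Chow-Luo \cite{CL} and Luo \cite{Luo04}, and their extension by constants to Ge-Jiang \cite{GJ}.
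\end{remark}

The simplest earlier proofs that we know follow Xu's simplified proof of the Bowers-Stephenson conjecture \cite{XuBS}; see \cite{Xu21,XZ22}. They take three steps in each geometry. First, the triangle inequalities are solved, to show that the admissible space of a face is simply connected with analytic boundary. Second, the sign of the Jacobian of the angles is found by following its eigenvalues through a connected space of weights and conformal factors. Third, the angles are integrated to a Ricci energy, which is extended by the theorem of Bobenko-Pinkall-Springborn and Luo \cite{BPS,Luo11}. The paper \cite{XZ} quotes the first two steps from \cite{Xu21}. It then treats the flow by mollifying the energy, proving that the energy is proper, and applying the Lyapunov stability theorem.

None of these steps is needed here. In hyperbolic geometry, minus the Jacobian has positive determinant and is nonnegative on an explicit plane, so it is positive definite (Lemma \ref{hyp}). The Euclidean case is a limit of this one. A degenerate face has only three possible angle vectors, and this alone makes $K$ monotone on $\U$, whatever the shape of $\Omega$ may be (Lemma \ref{mono}). The resulting inequality (\ref{key}) gives rigidity at once, and it makes an elementary function decay exponentially along the flow. We use only trigonometry, calculus, linear algebra, Peano's existence theorem and Gronwall's inequality. The known formulas that we need are proved again, and their sources are given in Remarks \ref{credit1} and \ref{credit2}.

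Section \ref{sec2} proves Theorem \ref{rigidity}, and Section \ref{sec3} proves Theorem \ref{flow}. Section \ref{sec4} recalls some questions that the method does not answer.

\section{Rigidity of combinatorial $\alpha$-curvatures}\label{sec2}

We begin with a single face, with vertices $1,2,3$ and angles $\theta=(\theta_1,\theta_2,\theta_3)$. For $\{i,j,k\}=\{1,2,3\}$ write $l_k=l_{ij}$, $\eta_k=\eta_{ij}$ and $\kappa_i=C_i/S_i$. Put $s_k=l_k$ in Euclidean geometry and $s_k=\sinh l_k$ in hyperbolic geometry. Since $dS_i/du_i=C_iS_i$ and $dC_i/du_i=C_i^2-1$, in both geometries
\begin{equation}\label{m}
m_{ij}:=s_k\frac{\partial l_k}{\partial u_i}=C_iS_iS_j\,b_{ij},\qquad\text{where }\ b_{ij}=\eta_k+\varepsilon_i\frac{\kappa_j}{\kappa_i}.
\end{equation}
Let $B=\operatorname{diag}(s_1,s_2,s_3)^{-1}\,\partial l/\partial u$, so that $B_{kk}=0$ and $B_{ki}=m_{ij}/s_k^2$. When the face is nondegenerate, let $J=-\partial\theta/\partial u$.

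\begin{lemma}\label{det}
In both geometries, $\det B>0$.
\end{lemma}
\begin{proof}
By (\ref{m}), $\det B$ is a positive multiple of
\begin{align*}
b_{12}b_{23}b_{31}+b_{21}b_{32}b_{13}
&=2\varepsilon_1\varepsilon_2\varepsilon_3+2\eta_1\eta_2\eta_3+\sum_{k=1}^3\gamma_k\Big(\varepsilon_i\frac{\kappa_j}{\kappa_i}+\varepsilon_j\frac{\kappa_i}{\kappa_j}\Big)\\
&\geq2\varepsilon_1\varepsilon_2\varepsilon_3+2\eta_1\eta_2\eta_3+2\sum_{k=1}^3\gamma_k\varepsilon_i\varepsilon_j
=2\prod_{k=1}^3(\varepsilon_i\varepsilon_j+\eta_k).
\end{align*}
The inequality uses (\ref{S2}), and the last product is positive by (\ref{S1}).
\end{proof}

\subsection{Hyperbolic discrete conformal structures}

\begin{lemma}\label{hyp}
For a nondegenerate hyperbolic face, $J$ is symmetric and positive definite.
\end{lemma}
\begin{proof}
\emph{Step 1: the determinant.} Put $c_k=\cosh l_k$ and $A=s_js_k\sin\theta_i>0$. By the sine law, $A$ does not depend on $i$. Differentiating the cosine law $c_jc_k-c_i=s_js_k\cos\theta_i$ gives
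\begin{equation}\label{dcos}
A\,d\theta_i=s_i\,(dl_i-\cos\theta_k\,dl_j-\cos\theta_j\,dl_k).
\end{equation}
The matrix
\[
H=\begin{pmatrix}1&c_3&c_2\\c_3&1&c_1\\c_2&c_1&1\end{pmatrix}
\]
has determinant $s_2^2s_3^2-(c_2c_3-c_1)^2=A^2$. Its adjugate $H^*$ has the entries $H^*_{ii}=-s_i^2$ and $H^*_{ij}=c_ic_j-c_k=s_is_j\cos\theta_k$. Thus (\ref{dcos}) says that $AJ=H^*B$, or
\begin{equation}\label{HJ}
HJ=AB.
\end{equation}
By Lemma \ref{det}, $\det J>0$.

\emph{Step 2: the entries.} The length formula lets us rewrite (\ref{m}) as $m_{ij}=C_ic_k-C_j$. Hence the $(1,2)$ entry of $AJ=H^*B$ gives
\[
-As_3^2J_{12}=s_3^2m_{23}-(c_1c_3-c_2)m_{21}
=C_1(c_1c_3-c_2)+C_2(c_2c_3-c_1)-C_3s_3^2 .
\]
The right side is unchanged when the indices $1$ and $2$ are exchanged, so $J$ is symmetric. The right side is also the first determinant below. Subtracting $C_1$ and $C_2$ times the last column from the first two columns, we get
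\begin{align*}
-As_3^2J_{12}=\begin{vmatrix}1&c_3&C_1\\c_3&1&C_2\\c_2&c_1&C_3\end{vmatrix}
&=S_1^2S_2^2S_3\begin{vmatrix}-\varepsilon_1&\eta_3&\kappa_1\\ \eta_3&-\varepsilon_2&\kappa_2\\ \eta_2&\eta_1&\kappa_3\end{vmatrix}\\
&=S_1^2S_2^2S_3\big(\gamma_2\kappa_1+\gamma_1\kappa_2+(\varepsilon_1\varepsilon_2-\eta_3^2)\kappa_3\big).
\end{align*}
If $J_{12}>0$, then $\eta_3^2>\varepsilon_1\varepsilon_2$ by (\ref{S2}), so $\eta_3>0$ by (\ref{S1}), and $b_{12},b_{21}>0$. The same holds for every edge:
\begin{equation}\label{sign}
J_{ij}>0\quad\Longrightarrow\quad B_{ki}>0\ \text{ and }\ B_{kj}>0.
\end{equation}
Since $B$ has zero diagonal, (\ref{HJ}) also gives
\begin{equation}\label{diag}
J_{ii}=-c_kJ_{ij}-c_jJ_{ik}.
\end{equation}

\emph{Step 3: a nonnegative plane.} It suffices to find a plane on which the quadratic form $J$ is nonnegative. Indeed, $J$ then has at most one negative eigenvalue, and $\det J>0$ forces all three eigenvalues to be positive.

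If no off-diagonal entry is positive, then (\ref{diag}) gives $J_{ii}\geq|J_{ij}|+|J_{ik}|$, and $J$ is nonnegative on all of $\R^3$. So assume $J_{12}>0$. Put $p=\partial l_2/\partial u_1$ and $q=\partial l_3/\partial u_1$. By (\ref{dcos}),
\[
AJ_{21}=s_2(q\cos\theta_1-p),\qquad AJ_{31}=s_3(p\cos\theta_1-q).
\]
If $J_{13}$ were positive too, then $p,q>0$ by (\ref{sign}), and these formulas would give both $q>p$ and $p>q$. Hence $J_{13}\leq0$. In the same way $J_{23}\leq0$, and so $J_{33}\geq0$ by (\ref{diag}).

Now take $e=(0,0,1)^T$ and $h=He=(c_2,c_1,1)^T$. By (\ref{HJ}), $h^TJ=A\,(B_{31},B_{32},0)$. Together with (\ref{sign}), this yields
\[
e^TJe\geq0,\qquad h^TJe=0,\qquad h^TJh=A\,(c_2B_{31}+c_1B_{32})>0 .
\]
So $e$ and $h$ span the required plane.
\end{proof}

\subsection{Euclidean discrete conformal structures}

\begin{lemma}\label{euc}
For a nondegenerate Euclidean face, $J$ is symmetric and positive semi-definite, and its kernel is $\R\one$.
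\end{lemma}
\begin{proof}
For $\tau>0$, consider the hyperbolic face given by $f+(\ln\tau)\one$. Its lengths satisfy $c_k=1+\tau^2L_k/2$, where $L_k(f,\tau)$ is smooth across $\tau=0$ and $L_k(f,0)$ is the squared Euclidean length. The hyperbolic cosine law becomes
\[
\cos\theta_i=\frac{L_j+L_k-L_i+\tau^2L_jL_k/2}{2\sqrt{L_jL_k(1+\tau^2L_j/4)(1+\tau^2L_k/4)}},
\]
which is the Euclidean cosine law at $\tau=0$. So the hyperbolic face is nondegenerate for small $\tau$, and its matrix $\partial\theta/\partial f$ tends to the Euclidean one as $\tau\to0$. Also $df_i/du_i=C_i\to1$. By Lemma \ref{hyp}, $J$ is therefore a limit of symmetric positive definite matrices.

By the sine law, $J\xi=0$ holds exactly when $dl(\xi)$ is a multiple of $l=(l_1,l_2,l_3)$. We have $l=dl(\one)$, and $dl$ is injective by Lemma \ref{det}. Hence the kernel is $\R\one$.
\end{proof}

\subsection{Monotonicity and global rigidity}

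From now on the two geometries are treated together.

\begin{lemma}\label{mono}
The map $K$ is monotone: $\langle K(u)-K(v),u-v\rangle\geq0$ for all $u,v\in\U$.
\end{lemma}
\begin{proof}
Put $\xi=u-v$. For a face with vertices $1,2,3$, consider the continuous function
\[
g(t)=\sum_{i=1}^3\xi_i\,\theta_i(v+t\xi),\qquad 0\leq t\leq1.
\]
The inner product in the lemma is the sum of $g(0)-g(1)$ over all faces. If the face is degenerate at time $t$, then $g(t)$ belongs to the finite set $Z=\{\pi\xi_1,\pi\xi_2,\pi\xi_3\}$. At all other times $g'(t)\leq0$, by Lemmas \ref{hyp} and \ref{euc}.

Suppose $g(0)<g(1)$. Choose $p<q$ with $[p,q]\subset(g(0),g(1))\setminus Z$. Let $t_1$ be the first time when $g=q$, and let $t_0$ be the last time before $t_1$ when $g=p$. On $[t_0,t_1]$ the values of $g$ lie in $[p,q]$ and so avoid $Z$. Hence $g'\leq0$ on this interval, which contradicts $g(t_0)<g(t_1)$.
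\end{proof}

Define
\[
\Phi_i(u)=K_i(u)-\Rb_ie^{\alpha u_i},
\]
so that $\Phi(u)=0$ exactly when $u$ has $\alpha$-curvature $\Rb$. In the scale invariant case we have $\Phi=K-\Rb$, and we let $X$ be the closed cone $\{x\in\R^V:\min_ix_i\leq0\leq\max_ix_i\}$. In all other cases we let $X=\R^V$.

\begin{lemma}\label{coercive}
Assume $\alpha\Rb\leq0$, $\ub\in\Omega$ and $\Phi(\ub)=0$. Then there is $\mu>0$ such that
\begin{equation}\label{key}
\langle\Phi(\ub+x),x\rangle\geq\mu\min(|x|,|x|^2)\qquad\text{whenever $x\in X$ and $\ub+x\in\U$.}
\end{equation}
\end{lemma}
\begin{proof}
Write $x_\sigma$ for the restriction of $x$ to a face $\sigma$, and $J_\sigma$ for the matrix $J$ of that face at $\ub$. Then
\[
\langle D\Phi(\ub)x,x\rangle=\sum_{\sigma\in F}x_\sigma^TJ_\sigma x_\sigma+\sum_{i\in V}(-\alpha\Rb_i)e^{\alpha\ub_i}x_i^2,
\]
and every term is nonnegative. Suppose that all terms vanish for some $x\in X$. In hyperbolic geometry, $x=0$ by Lemma \ref{hyp}. In Euclidean geometry, $x$ is constant by Lemma \ref{euc} and the connectedness of $M$. This constant is $0$, either because some $\alpha\Rb_i$ is negative or by the definition of $X$.

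The form is thus positive on the compact set of unit vectors in $X$. So there are $\lambda>0$ and $\delta\in(0,1)$ with $\langle\Phi(\ub+x),x\rangle\geq\lambda|x|^2$ for all $x\in X$ with $|x|\leq\delta$.

The map $\Phi$ is monotone, by Lemma \ref{mono} and because $-\Rb_ie^{\alpha u_i}$ is nondecreasing in $u_i$. For $|x|>\delta$ this gives
\[
\langle\Phi(\ub+x),x\rangle\geq\big\langle\Phi(\ub+\delta x/|x|),x\big\rangle\geq\lambda\delta|x|.
\]
Take $\mu=\lambda\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
In the scale invariant case, first add a multiple of $\one$ to $u$ so that $u-\ub\in X$. This does not change $\Phi(u)$. Since $\Phi(u)=0$, inequality (\ref{key}) gives $u=\ub$.
\end{proof}

\begin{remark}\label{credit1}
The computation in Lemma \ref{det} is Xu's \cite{XuBS,Xu21}. The symmetry of $J$ and the formula for $J_{12}$ are known \cite{GT,Guo,Xu21,ZGZLYG}, and (\ref{diag}) is equivalent to the area variation formula of \cite{GT}. That at most one off-diagonal entry is positive was proved in another way in \cite{XuBS,Xu21}. For Euclidean faces with all $m_{ij}>0$, Glickenstein \cite{G05} already obtained semi-definiteness from this sign pattern and a determinant. The function $g$ of Lemma \ref{mono} also occurs in the variational arguments, for instance in \cite{HZ,XZ}, where its monotonicity is deduced from the extended convex energy. What we add is the plane spanned by $e$ and $He$, and the direct proof of Lemma \ref{mono}.
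\end{remark}

\section{Deformation of discrete conformal structures}\label{sec3}

\subsection{Uniqueness for the extended combinatorial $\alpha$-Ricci flow}

\begin{proof}[Proof of Theorem \ref{flow} (a)]
Both vector fields are continuous on $\U$. By Peano's theorem, solutions exist and can be continued as long as they stay in a compact subset of $\U$. Along any solution of (\ref{normalized}),
\[
\dot Y=\sum_ie^{\alpha u_i}\dot u_i=2\pi\chi(M)-\sum_iK_i=0,
\]
so $R_{\alpha,av}$ is constant in time. Such a solution therefore solves (\ref{modified}) with $\Rb\equiv R_{\alpha,av}(u(0))$, and it suffices to prove uniqueness for (\ref{modified}).

Let $u,v$ solve (\ref{modified}) on a compact interval $[0,T]$, with $u(0)=v(0)$. Put $x=u-v$ and $W=\sum_ie^{\alpha u_i}x_i^2$. Since $e^{\alpha u_i}\dot x_i=-K_i(u)+e^{\alpha x_i}K_i(v)$, we have
\[
\dot W=-2\langle K(u)-K(v),x\rangle+\sum_i\Big(2K_i(v)(e^{\alpha x_i}-1)x_i+\alpha\dot u_ie^{\alpha u_i}x_i^2\Big).
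\]
The first term is nonpositive by Lemma \ref{mono}. The sum is at most a constant times $W$, because $u$, $v$, $\dot u$ and $K$ are bounded on $[0,T]$. As $W(0)=0$, Gronwall's inequality gives $W\equiv0$.
\end{proof}

\subsection{Longtime existence and global convergence}

In hyperbolic geometry, the next lemma keeps the flow away from the boundary of $\U$.

\begin{lemma}\label{barrier}
In hyperbolic geometry, let $\varepsilon_i=1$. Then $K_i\to2\pi$ as $u_i\to0^-$, uniformly in the other coordinates.
\end{lemma}
\begin{proof}
Label a face at $i$ so that $i=1$. The limit $u_1\to0^-$ means $S_1\to\infty$. Put $\rho_j=\sqrt{1+S_j^2}$. For $j=2,3$, the number $a_j=\min(1,\varepsilon_j+\eta_{1j})$ is positive by (\ref{S1}). Checking the cases $\varepsilon_j=0$ and $\varepsilon_j=1$ gives $C_j+\eta_{1j}S_j\geq a_j\rho_j$. Since $C_1\geq S_1$, we obtain
\[
\cosh l_{1j}\geq a_jS_1\rho_j,\qquad \cosh l_{23}\leq(1+|\eta_{23}|)\rho_2\rho_3 .
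\]
Hence $c_1/(c_2c_3)=O(S_1^{-2})$, uniformly in $S_2$ and $S_3$. Once this ratio is below $1$, the cosine law gives $\cos\theta_1\geq1-c_1/(c_2c_3)$. So every angle at $i$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow} (c)]
Let $u(t)$, $0\leq t<T$, be the maximal solution. Equation (\ref{modified}) reads $e^{\alpha u_i}\dot u_i=-\Phi_i(u)$.

In the scale invariant case, replace $\ub$ by the point of $\ub+\R\one$ where $Y=Y(u(0))$. In this case $\dot Y=-\sum_i(K_i(u)-K_i(\ub))=0$, so $Y(u(t))=Y(\ub)$ for all $t$. As $Y$ is strictly increasing in each variable, the entries of $u(t)-\ub$ cannot be all positive or all negative. Thus $x(t):=u(t)-\ub$ lies in $X$ in every case.

Define
\[
\D=\sum_i\D_i,\qquad \D_i=\int_0^{x_i}s\,e^{\alpha(\ub_i+s)}\,ds .
\]
Each $\D_i$ is comparable to $x_i^2$ for $|x_i|\leq1$, and increases strictly as $x_i$ moves away from $0$ in either direction. By (\ref{key}),
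\begin{equation}\label{decay}
\dot\D=-\langle\Phi(u),x\rangle\leq-\mu\min(|x|,|x|^2).
\end{equation}

\emph{Step 1: exponential decay.} By (\ref{decay}), $\D(t)\leq\D(0)$. Hence there is $\lambda\geq1$, depending on $u(0)$, such that along the solution
\[
\lambda^{-1}\min(1,|x|^2)\leq\D\leq\lambda\min(1,|x|^2).
\]
Then (\ref{decay}) gives $\dot\D\leq-(\mu/\lambda)\D$, and so
\[
\min(1,|x(t)|^2)\leq\lambda\,\D(0)\,e^{-\mu t/\lambda}.
\]
It remains to prove that $T=\infty$. Suppose that $T<\infty$.

\emph{Step 2: $u(t)$ has a finite limit as $t\to T$.} If $\alpha=0$, this holds because $\dot u$ is bounded. Let $\alpha\neq0$. Then $y_i=e^{\alpha u_i}$ solves the linear equation $\dot y_i=\alpha\Rb_iy_i-\alpha K_i$, whose last term is bounded. So $y_i$ has a finite limit $y_i(T)\geq0$. Let $I=\{i:y_i(T)=0\}$. For $i\notin I$, the function $u_i$ has a finite limit, and $\dot\D_i=-x_i\Phi_i(u)$ is bounded.

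Suppose that $I\neq\emptyset$. Then $|x|\to\infty$, so $\dot\D\to-\infty$ by (\ref{decay}). Therefore $\sum_{i\in I}\D_i$ is decreasing on some interval $[t_0,T)$. We may take $t_0$ so late that $\alpha x_i(t_0)<0$ for all $i\in I$. But $\alpha x_i\to-\infty$ for these $i$, so $\D_i(t)>\D_i(t_0)$ for all $i\in I$ when $t$ is close to $T$. This contradiction shows that $I=\emptyset$.

\emph{Step 3: the limit lies in $\U$.} Otherwise the geometry is hyperbolic, and $u_i(t)\to0^-$ at some vertex with $\varepsilon_i=1$. At this vertex $\Rb_i<2\pi$. Indeed, if $\Rb_i>0$, then $\alpha\leq0$, and $\ub_i<0$ gives
\[
\Rb_i\leq\Rb_ie^{\alpha\ub_i}=K_i(\ub)<2\pi .
\]
By Lemma \ref{barrier}, $\dot u_i\to\Rb_i-2\pi<0$. So the negative function $u_i$ is decreasing near $T$ and cannot tend to $0$.

The solution therefore continues beyond $T$, contrary to maximality. Hence $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow} (b) and (d)]
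For (b), add a multiple of $\one$ to $\ub$ so that $Y(\ub)=Y(u(0))$. The $\alpha$-curvature of $\ub$ is still constant. Since $\sum_iK_i=2\pi\chi(M)$, this constant is $\Rb:=R_{\alpha,av}(\ub)=R_{\alpha,av}(u(0))$, and $\alpha\Rb\leq0$. By the proof of (a), the solution of (\ref{normalized}) solves (\ref{modified}) with this $\Rb$. By (c) it stays in a compact subset of $\U$, so it exists for all time, and it converges exponentially fast to $\ub$.

For (d), the unextended solution coincides with the extended one as long as no face degenerates. The extended solution converges exponentially fast to a point of the open set $\Omega$, and in particular stays in a compact subset of $\U$. This gives all the assertions.
\end{proof}

\begin{remark}\label{credit2}
Deriving uniqueness from monotonicity and Gronwall's inequality is classical. For extended curvature flows it is done in \cite{GH,Xu23,XZ}. The weights $e^{\alpha u_i}$ in $W$ replace the change of variables and the mollification of \cite{GH,XZ}. For $\alpha\neq0$, the function $\alpha^2\D$ is the relative entropy of $(e^{\alpha u_i})$ with respect to $(e^{\alpha\ub_i})$. Such Bregman divergences are standard Lyapunov functions in convex optimization \cite{ABB}. The statement of Lemma \ref{barrier} is due to Xu \cite{Xu21}, and its use in Step 3 follows \cite{GX17,XZ}.
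\end{remark}

\section{Open problems}\label{sec4}

The hypothesis $\alpha\Rb\leq0$ is what makes $\Phi$ monotone, and the existence of $\ub$ is needed to define $\D$. Our argument therefore does not answer the questions in \cite[Section 4]{XZ} on rigidity for the other sign and on which functions are $\alpha$-curvatures.

The paper \cite{XZ} also contains a separate, local result for the combinatorial $\alpha$-Calabi flow, obtained by linearization, which we have not revisited. That flow involves the derivative of $K$, which is in general unbounded near degenerate faces. The monotonicity argument does not address its global convergence.

\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}\small

\bibitem{ABB} F. Alvarez, J. Bolte, O. Brahic, \emph{Hessian Riemannian gradient flows in convex programming}, SIAM J. Control Optim. 43 (2004), 477--501.

\bibitem{BPS} A. Bobenko, U. Pinkall, B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

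\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

\bibitem{GH} H. Ge, B. Hua, \emph{$3$-dimensional combinatorial Yamabe flow in hyperbolic background geometry}, Trans. Amer. Math. Soc. 373 (2020), 5111--5140.

\bibitem{GJ} H. Ge, W. Jiang, \emph{On the deformation of discrete conformal factors on surfaces}, Calc. Var. Partial Differential Equations 55 (2016), Art. 136.

\bibitem{GX17} H. Ge, X. Xu, \emph{A discrete Ricci flow on surfaces with hyperbolic background geometry}, Int. Math. Res. Not. IMRN 2017, no. 11, 3510--3527.

\bibitem{GX21} H. Ge, X. Xu, \emph{A combinatorial Yamabe problem on two and three dimensional manifolds}, Calc. Var. Partial Differential Equations 60 (2021), Art. 20.

\bibitem{G05} D. Glickenstein, \emph{Geometric triangulations and discrete Laplacians on manifolds}, arXiv:math/0508188.

\bibitem{G11} D. Glickenstein, \emph{Discrete conformal variations and scalar curvature on piecewise flat two and three dimensional manifolds}, J. Differential Geom. 87 (2011), 201--237.

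\bibitem{G16} D. Glickenstein, \emph{Euclidean formulation of discrete uniformization of the disk}, Geom. Imaging Comput. 3 (2016), 57--80.

\bibitem{GT} D. Glickenstein, J. Thomas, \emph{Duality structures and discrete conformal variations of piecewise constant curvature surfaces}, Adv. Math. 320 (2017), 250--278.

\bibitem{Guo} R. Guo, \emph{Local rigidity of inversive distance circle packing}, Trans. Amer. Math. Soc. 363 (2011), 4757--4776.

\bibitem{HZ} B. Hua, P. Zhou, \emph{Rigidity of flat vertex-scaling metric on hexagonal triangulation}, arXiv:2612.33836.

\bibitem{Luo04} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun. Contemp. Math. 6 (2004), 765--780.

\bibitem{Luo11} F. Luo, \emph{Rigidity of polyhedral surfaces, III}, Geom. Topol. 15 (2011), 2299--2319.

\bibitem{Xu18} X. Xu, \emph{Rigidity of inversive distance circle packings revisited}, Adv. Math. 332 (2018), 476--509.

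\bibitem{XuBS} X. Xu, \emph{A new proof of Bowers-Stephenson conjecture}, Math. Res. Lett. 28 (2021), 1283--1306.

\bibitem{Xu21} X. Xu, \emph{Rigidity of discrete conformal structures on surfaces}, arXiv:2103.05272. Earlier title: \emph{Rigidity and deformation of discrete conformal structures on polyhedral surfaces}.

\bibitem{Xu23} X. Xu, \emph{Deformation of discrete conformal structures on surfaces}, arXiv:2312.02484.

\bibitem{XZ} X. Xu, C. Zheng, \emph{Parameterized combinatorial curvatures and parameterized combinatorial curvature flows for discrete conformal structures on polyhedral surfaces}, arXiv:2105.14714.

\bibitem{XZ22} X. Xu, C. Zheng, \emph{A new proof for global rigidity of vertex scaling on polyhedral surfaces}, arXiv:2204.08172.

\bibitem{ZGZLYG} M. Zhang, R. Guo, W. Zeng, F. Luo, S.-T. Yau, X. Gu, \emph{The unified discrete surface Ricci flow}, Graphical Models 76 (2014), 321--339.

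\end{thebibliography}
\end{document}
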